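\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dissipative operators without generating extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B44; Secondary 47D06, 46B07}
\keywords{$C_0$-semigroup, dissipative extension, transport on networks,
type, renorming}

\begin{abstract}
Chernoff and Trotter asked whether every closed, densely defined, dissipative
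operator on a Banach space extends to the generator of a $C_0$-semigroup, if
necessary on a larger space. Perelmuter recently constructed such a larger
space. We prove that the enlargement cannot be avoided. On $\ell^p$ and
$L^p(0,1)$ with $p\neq2,\infty$, and on every real separable uniformly convex
space that is not near-Hilbert, we find such operators all of whose extensions
have empty resolvent set. We also show that the larger space may be forced to
have trivial type, even if the operator is conservative and the given norm is
arbitrarily close to a Hilbert norm. As a consequence, every real separable
space that is not an $\mathcal{L}_\infty$-space carries a counterexample after
renorming. Our tools are transport operators whose boundary conditions are
partially defined contractions, and a method for extending dissipative
operators from finite-dimensional to dense domains.
\end{abstract}

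\maketitle
\tableofcontents

\section{Introduction}

An energy estimate for a linear evolution equation usually shows that some
densely defined operator is dissipative. In order to obtain a well-posed
problem one then has to extend this operator to the generator of a
$C_0$-semigroup, which for a differential operator means choosing boundary
conditions. On a Hilbert space this can always be done: by Phillips \cite{Ph},
every densely defined dissipative operator has an extension that generates a
contraction semigroup.

\smallskip

Lumer, Phillips \cite{LP} observed that the latter statement fails for the
first derivative on $C_0(0,1)$. This led Chernoff \cite{Ch} and Trotter
\cite{Tr} to the following question, which we state as in
\cite[Question~1]{Pe}: does every closed, densely defined, dissipative operator
extend to the generator of some $C_0$-semigroup, possibly on a larger space?
Batty, Geyer \cite{BG} studied extensions to larger spaces, and Perelmuter
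\cite{Pe} recently proved that there is always a larger space on which an
extension generates a contraction semigroup. For conservative operators he
obtains a group of isometries. His space is a subspace of some $\ell^\infty(K)$,
and the construction gives no control over its geometry.

\smallskip

Two problems remain. The first is the question of Chernoff and Trotter in the
given space. The example of Lumer and Phillips does not decide it, since
de\,Laubenfels \cite{dL} showed that this operator does have extensions that
generate bounded semigroups on $C_0(0,1)$. For $L^p$ with $1<p<\infty$,
$p\neq2$, we have not found an answer in the literature even for contraction
semigroups, although the nonlinear analogue of Phillips' theorem is known to
fail outside Hilbert space, see Calvert \cite{Ca} and Cern\`es \cite{Ce}. The
second problem is whether the larger space can be chosen to resemble the given
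one, for instance to be isomorphic to a Hilbert space or to a uniformly convex
space if the given one is.

\smallskip

The aim of this article is to answer both in the negative. On $\ell^p$ and
$L^p(0,1)$, Phillips' theorem holds precisely for $p\in\{2,\infty\}$. For all
other $p$ there is a closed, densely defined, dissipative operator no extension
of which has a resolvent at any point (Theorem \ref{thm:Lp}). The same happens
on a large class of uniformly convex spaces (Corollary \ref{cor:uc}). These
examples rest on bounded operators that cannot be extended from a subspace, and
no such obstruction exists on a space isomorphic to $\ell^2$. Nevertheless,
Theorem \ref{thm:hilbert} provides norms on $\ell^2$, arbitrarily close to the
usual one, and conservative operators that do not extend to a generator on
\emph{any} larger space of non-trivial type. Together the two obstructions give
counterexamples, after renorming, on all real separable spaces other than the
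$\mathcal{L}_\infty$-spaces (Corollary \ref{cor:all}).

\smallskip

The article is organized as follows. Section \ref{sec:pre} fixes notation and
lists the results from Banach space theory that we use. Section
\ref{sec:transport} treats transport operators with a contraction as boundary
condition. In Hilbert spaces, contractions between spaces of boundary values
parametrize the maximal dissipative extensions of a skew-symmetric operator. We
refer to Waurick, Wegner \cite{WW} for this and for the rescaling of networks
with arbitrarily short edges. We use boundary conditions of the same form, but
with a contraction that is defined only on a subspace of a Banach space. In
Section \ref{sec:hilbert} a network of this kind yields the example on
$\ell^2$. Section \ref{sec:dense} carries both obstructions over to abstract
spaces, where no differential operators are at hand. Section \ref{sec:Lp} is
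devoted to the Lebesgue spaces, and Section \ref{sec:ex} contains two explicit
examples.

\section{Dissipative operators and Banach spaces}\label{sec:pre}

Unless stated otherwise, the scalar field $\K$ may be $\mathbb{R}$ or
$\mathbb{C}$. All operators are linear, and $L(X)$ denotes the bounded operators
on the Banach space $X$. An operator $A$ in $X$ is \emph{dissipative} if
$\|x-hAx\|\geqslant\|x\|$ for all $x\in D(A)$ and $h>0$. It is
\emph{conservative} if $A$ and $-A$ are both dissipative. A densely defined
dissipative operator is closable and its closure is dissipative, see \cite{LP}.

\begin{dfn}
Let $A$ be an operator in $X$.
\begin{enumerate}
\item[(i)] $A$ has a \emph{generating extension on} the Banach space $Z$ if
there are an isomorphic embedding $J\colon X\to Z$ and a generator $B$ of a
$C_0$-semigroup on $Z$ with $JA\subseteq BJ$.
\item[(ii)] $A$ is \emph{obstructed} if there are no $\lambda\in\K$ and
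$\Lambda\in L(X)$ such that $\Lambda(\lambda-A)x=x$ for all $x\in D(A)$.
\end{enumerate}
\end{dfn}

If $A$ is obstructed, then every extension of $A$ in $X$ is obstructed. Hence it
has empty resolvent set and is not a generator.

\smallskip

For $x,y\in X$ we put
\[
[x,y]:=\lim_{h\downarrow0}\frac{\|x+hy\|-\|x\|}{h}
=\inf_{h>0}\frac{\|x+hy\|-\|x\|}{h}.
\]
This function is upper semicontinuous in $(x,y)$ and sublinear in $y$. It
satisfies $|[x,y]|\leqslant\|y\|$ and $[tx,ty]=t[x,y]$ for $t>0$. We call $A$
\emph{strictly dissipative} if $[x,Ax]<0$ for all $x\in D(A)\setminus\{0\}$.
Such an operator is dissipative, because
$\|x-hAx\|\geqslant\|x\|+h[x,-Ax]\geqslant\|x\|-h[x,Ax]$. The following partial
converse is well known.

\begin{lem}\label{lem:strong}
If $A$ is densely defined and dissipative, then $[x,Ax]\leqslant0$ for all
$x\in D(A)$.
\end{lem}

\begin{proof}
For $y\in D(A)$ we have
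\[
\|x+hy\|\leqslant\|(1-hA)(x+hy)\|\leqslant\|x\|+h\|y-Ax\|+h^2\|Ay\|.
\]
Thus $[x,y]\leqslant\|y-Ax\|$, and we let $y\to Ax$.
\end{proof}

A Banach space has \emph{non-trivial type} if it has Rademacher type $p$ for
some $p>1$. Equivalently, it does not contain the spaces $\ell^1_n$ uniformly.
All uniformly convex spaces have non-trivial type, and so do ultrapowers of
spaces of non-trivial type. A space is \emph{near-Hilbert} if it has type $p$
for all $p<2$ and cotype $q$ for all $q>2$. Following Moreno, Plichko \cite{MP}
and Castillo, Plichko \cite{CP}, we call $X$ \emph{uniformly finitely
extensible} if there is $K$ such that every contraction from a
finite-dimensional subspace of $X$ into $X$ has an extension in $L(X)$ of norm
at most $K$. Finally, a norm is a \emph{Kadec norm} if the weak topology and the
norm topology agree on its unit sphere. Uniformly convex norms and the norm of
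$\ell^1$ are examples.

We use the following known results.
\begin{enumerate}
\item[(F1)] (Dvoretzky, see \cite[Chapter 19]{DJT}.) For $k\in\mathbb{N}$ and
$\eps>0$, every normed space of sufficiently large dimension has a
$k$-dimensional subspace that is $(1+\eps)$-isomorphic to a Hilbert space.
\item[(F2)] (Figiel, Tomczak-Jaegermann \cite{FT} and Pisier \cite{Pi}, see
\cite[Chapter 19]{DJT}.) If $Z$ has non-trivial type, then there is $\kappa$
with the following property. For each $m$, every subspace of $Z$ of sufficiently
large dimension contains an $m$-dimensional subspace that is the range of a
projection in $L(Z)$ of norm at most $\kappa$.
\item[(F3)] (Rosenthal \cite{Ro}, Bennett et al.\ \cite{BDGJN}, Bourgain
\cite{Bo}.) For $1\leqslant p<\infty$, $p\neq2$, the space $\ell^p$ has an
uncomplemented subspace isomorphic to $\ell^p$.
\item[(F4)] (Castillo, Plichko \cite{CP}, see also \cite[Theorem 3.1]{CFM}.) A
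real uniformly finitely extensible space is an $\mathcal{L}_\infty$-space or is
near-Hilbert.
\item[(F5)] (Kadec, see \cite[Chapter II]{DGZ}.) Every real separable Banach
space has an equivalent Kadec norm.
\item[(F6)] (Mazur.) If $G\subseteq X$ is a finite-dimensional subspace and
$\delta>0$, then there is a closed subspace $Z$ of finite codimension with
$\|x+z\|\geqslant(1-\delta)\|x\|$ for all $x\in G$ and $z\in Z$. One intersects
the kernels of norming functionals for a finite $\delta$-net of the unit sphere
of $G$.
\end{enumerate}

\section{Transport operators and boundary contractions}\label{sec:transport}

Let $Y$ be a Banach space, let $1\leqslant p<\infty$ and let
$T\colon D(T)\subseteq Y\to Y$ be a contraction. We write $W^{1,p}(0,1;Y)$ for
the primitives of functions in $L^p(0,1;Y)$ and define the operator $A_T$ in
$L^p(0,1;Y)$ by
\[
A_Tf=-f',\qquad
D(A_T)=\bigl\{f\in W^{1,p}(0,1;Y)\;;\;f(1)\in D(T),\ f(0)=Tf(1)\bigr\}.
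\]
The next result says that an extension of $A_T$ has to produce an extension of
$T$. We do not assume that the former is given by a boundary condition. For
$u\in Y$ we denote by $\one u$ the constant function with value $u$.

\begin{prop}\label{prop:transport}
\begin{enumerate}
\item[(i)] $A_T$ is densely defined and dissipative. If $T$ is isometric, then
$A_T$ is conservative.
\item[(ii)] Let $B$ generate a $C_0$-semigroup $S$ on $Z$ and let
$J\colon L^p(0,1;Y)\to Z$ be bounded with $JA_T\subseteq BJ$. Then
$S(1)J\one u=J\one Tu$ for all $u\in D(T)$.
\item[(iii)] If $\lambda-A_T$ has a left inverse in $L(L^p(0,1;Y))$, then
$1-e^{-\lambda}T$ has a left inverse in $L(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The domain contains $C_c^\infty(0,1)\otimes Y$. Let $f\in D(A_T)$ and $h>0$.
The function $\rho=\|f(\cdot)\|_Y$ is absolutely continuous with $\rho'=[f,f']$
almost everywhere. Hence $\rho+h\rho'\leqslant\|f+hf'\|_Y$ almost everywhere. We
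multiply by $\rho^{p-1}$, integrate and use H\"older's inequality to get
\[
\|f\|^p+\frac hp\bigl(\|f(1)\|_Y^p-\|f(0)\|_Y^p\bigr)
\leqslant\|f-hA_Tf\|\,\|f\|^{p-1}.
\]
The bracket is non-negative, so $A_T$ is dissipative. If $T$ is isometric, then
the reflection $s\mapsto1-s$ transforms $-A_T$ into $A_{T^{-1}}$, which is
dissipative as well.

\smallskip

(ii) Let $\varphi\in C_c^\infty(0,1)$, extended by zero to $\mathbb{R}$, and put
\[
x(t)(s)=\varphi(s-t)u+\varphi(s-t+1)Tu\qquad(s,t\in[0,1]).
\]
The boundary values are $x(t)(1)=\varphi(1-t)u$ and $x(t)(0)=\varphi(1-t)Tu$.
Thus $x$ is a $C^1$-curve with values in $D(A_T)$, and $x'=A_Tx$. Consequently
$Jx$ is a classical solution of the Cauchy problem for $B$, which gives
$S(1)J(\varphi u)=J(\varphi Tu)$. Now we let $\varphi\to\one$ in $L^p(0,1)$.

\smallskip

(iii) Let $\Lambda$ be the left inverse. For $u\in D(T)$ put
$w=u-e^{-\lambda}Tu$ and $f(s)=e^{\lambda(1-s)}(u-(1-s)w)$. Then $f(1)=u$,
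$f(0)=Tu$ and $(\lambda-A_T)f=e^{\lambda(1-\cdot)}w$. Therefore
\[
u=\frac w2+\int_0^1e^{-\lambda(1-s)}
\bigl(\Lambda(e^{\lambda(1-\cdot)}w)\bigr)(s)\dd s,
\]
and the right-hand side defines a bounded operator of $w\in Y$.
\end{proof}

\section{A counterexample close to Hilbert space}\label{sec:hilbert}

On a space isomorphic to $\ell^2$ every partially defined contraction has a
bounded extension. We therefore construct isometries whose extensions have large
\emph{powers}. Shortening the edges then turns these powers into values of the
semigroup at times $t\leqslant1$.

\subsection{The boundary isometries}\label{sec:block}

Fix $0<\eps<1$ and $k\in\mathbb{N}$. Consider the span of sufficiently many
Rademacher functions in $L^1(\Omega)$, where $\Omega$ is a finite set with the
uniform probability. By (F1) it contains a $k$-dimensional subspace $E$ with a
Hilbert norm $|\cdot|_E$ such that
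\begin{equation}\label{eq:E}
|x|_E\leqslant\|x\|_1\leqslant(1+\eps)|x|_E\quad\text{and}\quad
\|x\|_1\leqslant\|x\|_2\leqslant\sqrt3\,\|x\|_1\qquad(x\in E).
\end{equation}
The last estimate is Khintchine's inequality. Let $N$ be the cardinality of
$\Omega$ and let $n$ be a multiple of $N$ with $N/n\leqslant\eps^2/k$. Let
$\omega_0,\dots,\omega_{n-1}$ run through $\Omega$ with period $N$. For
$0\leqslant j\leqslant n$ we define the norm
\[
\rho_j(x)=\frac1k\|x\|_1+\frac1n\sum_{i<j}|x(\omega_i)|
\]
on $E$ and put $a_j=1/k+j/n$. Any $N$ consecutive numbers $|x(\omega_i)|$ add up
to $N\|x\|_1$. This shows
\begin{equation}\label{eq:rho}
\bigl|\rho_j(x)-a_j\|x\|_1\bigr|\leqslant\eps^2a_j\|x\|_1
\quad\text{and}\quad
\frac1n\max_{\omega\in\Omega}|x(\omega)|\leqslant\eps^2\rho_j(x).
\end{equation}
Let $Y_j$ be the space $E\times\K$, with elements written as $(x,s)_j$ and with
the norm
\[
\|(x,s)_j\|=\max\bigl\{\rho_j(x)+\eps|s|,\ (\rho_j(x)^2+|s|^2)^{1/2}\bigr\}.
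\]
We let $Y$ be the $\ell^2$-sum of $Y_0,\dots,Y_n$ and note that
\begin{equation}\label{eq:ends}
\|(x,0)_0\|=\tfrac1k\|x\|_1,\qquad\|(x,0)_n\|\geqslant\|x\|_1,\qquad
\|(0,1)_j\|=1.
\end{equation}
Finally, we define $T$ by
\begin{equation}\label{eq:T}
T\Bigl(x,\frac{x(\omega_j)}{\eps n}\Bigr)_j=(x,0)_{j+1}
\qquad(x\in E,\ 0\leqslant j<n)
\end{equation}
on the linear span of the vectors that occur on the left.

\begin{lem}\label{lem:block}
The operator $T$ is isometric, and $Y$ has a Hilbert norm $|\cdot|_Y$ with
$(1-\eps)|y|_Y\leqslant\|y\|\leqslant(1+\eps)^3|y|_Y$ for all $y\in Y$.
\end{lem}

\begin{proof}
Let $s=x(\omega_j)/(\eps n)$. By \eqref{eq:rho} we have
$|s|\leqslant\eps\rho_j(x)$, and hence
$(\rho_j(x)+\eps|s|)^2\geqslant\rho_j(x)^2+|s|^2$. It follows that
\[
\|(x,s)_j\|=\rho_j(x)+\tfrac1n|x(\omega_j)|=\rho_{j+1}(x)=\|(x,0)_{j+1}\|.
\]
Since $Y$ is an $\ell^2$-sum, $T$ is isometric. For the second claim we equip
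$Y_j$ with the Hilbert norm $(a_j^2|x|_E^2+|s|^2)^{1/2}$ and use \eqref{eq:E}
and \eqref{eq:rho}.
\end{proof}

\subsection{The network}

We now take one transport operator for each $k$. It is multiplied by the number
$n$ from above, which corresponds to edges of length $1/n$.

\begin{thm}\label{thm:hilbert}
Let $\theta>1$. There are a norm $\|\cdot\|$ on $\ell^2$ with
$\|\cdot\|_{\ell^2}\leqslant\|\cdot\|\leqslant\theta\|\cdot\|_{\ell^2}$ and a
closed, densely defined, conservative operator $A$ in $(\ell^2,\|\cdot\|)$ that
has no generating extension on any Banach space of non-trivial type. In
particular, no extension of $A$ generates a $C_0$-semigroup on $\ell^2$.
\end{thm}

\begin{proof}
Choose $\eps$ with $(1+\eps)^3\leqslant\theta(1-\eps)$. For $k\in\mathbb{N}$ let
$Y^{(k)}$, $T_k$ and $n_k$ be the objects from Subsection \ref{sec:block}. Let
$W$ be the $\ell^2$-sum of the spaces $L^2(0,1;Y^{(k)})$. By Lemma
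\ref{lem:block}, $W$ is isometric to $\ell^2$ with a norm as in the statement.
The operator $(f_k)_k\mapsto(n_kA_{T_k}f_k)_k$, defined for finitely supported
sequences with $f_k\in D(A_{T_k})$, is densely defined and conservative by
Proposition \ref{prop:transport}(i). Let $A$ be its closure.

\smallskip

Assume that $Z$ has non-trivial type, that $B$ generates the $C_0$-semigroup $S$
on $Z$, and that $JA\subseteq BJ$ with an isomorphic embedding $J\colon W\to Z$.
We normalize $J$ so that $\|Jw\|\geqslant\|w\|$ for all $w$, and we put
$M=\|J\|\sup_{t\leqslant1}\|S(t)\|$. Let $\kappa$ be as in (F2). Fix
$m\in\mathbb{N}$, and then $k\geqslant m$ so large that (F2) applies to
$k$-dimensional subspaces. From now on we drop the index $k$.

Define $\iota\colon Y\to Z$ by $\iota y=J\one y$ and put $Q=S(1/n)$. Proposition
\ref{prop:transport}(ii), applied to the generator $B/n$, gives
$Q\iota u=\iota Tu$ for $u\in D(T)$. By \eqref{eq:T} this means
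\[
\iota(x,0)_{j+1}=Q\iota(x,0)_j+\frac{x(\omega_j)}{\eps n}\,Q\iota(0,1)_j.
\]
Iterating, we obtain for all $x\in E$
\begin{equation}\label{eq:duhamel}
\iota(x,0)_n=Q^n\iota(x,0)_0+\frac1n\sum_{j<n}x(\omega_j)z_j,
\qquad z_j:=\frac1\eps\,Q^{n-j}\iota(0,1)_j.
\end{equation}
In view of \eqref{eq:ends} we have $\|Q^n\iota(x,0)_0\|\leqslant M\|x\|_1/k$ and
$\|z_j\|\leqslant M/\eps$.

\smallskip

By (F2) there are an $m$-dimensional subspace $E_0\subseteq E$ and a projection
$P\in L(Z)$ onto $\{\iota(x,0)_n\;;\;x\in E_0\}$ with $\|P\|\leqslant\kappa$.
Define $R\colon Z\to E_0$ by $Pz=\iota(Rz,0)_n$. Then $R\iota(x,0)_n=x$ for
$x\in E_0$, and \eqref{eq:E} and \eqref{eq:ends} yield
$\|Rz\|_2\leqslant\sqrt3\,\kappa\|z\|$. Let $x_1,\dots,x_m$ be a basis of $E_0$
that is orthonormal in $L^2(\Omega)$. We apply $R$ to \eqref{eq:duhamel} with
$x=x_i$, take the scalar product with $x_i$ and sum over $i$. The
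Cauchy--Schwarz inequality gives
\begin{align*}
m&=\sum_{i=1}^m\langle RQ^n\iota(x_i,0)_0,x_i\rangle
+\frac1n\sum_{j<n}\sum_{i=1}^mx_i(\omega_j)\langle Rz_j,x_i\rangle\\
&\leqslant\sqrt3\,\kappa M\,\frac mk
+\frac1n\sum_{j<n}\Bigl(\sum_{i=1}^m|x_i(\omega_j)|^2\Bigr)^{1/2}\|Rz_j\|_2
\leqslant\sqrt3\,\kappa M\Bigl(1+\frac{\sqrt m}{\eps}\Bigr).
\end{align*}
In the last step we used $\frac1n\sum_j\sum_i|x_i(\omega_j)|^2=m$. Since
$\kappa$, $M$ and $\eps$ do not depend on $m$, this is impossible for large $m$.
\end{proof}

\begin{rem}
By Perelmuter \cite[Theorem 2]{Pe}, the operator $A$ extends to the generator of
a group of isometries on some larger space. Theorem \ref{thm:hilbert} shows that
every such space contains the spaces $\ell^1_n$ uniformly. For $\theta=1$ the
theorem is false by Phillips \cite{Ph}.
\end{rem}

\section{From finite-dimensional to dense domains}\label{sec:dense}

Throughout this section $X$ is separable and infinite-dimensional. We build
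operators in $X$ as increasing unions of strictly dissipative operators with
finite-dimensional domains.

\subsection{Damping in transversal directions}

New vectors can be added to the domain if they are damped strongly enough. This
requires directions in which the norm increases.

\begin{dfn}
Let $G\subseteq X$ be a finite-dimensional subspace. A family $\mathcal{Z}$ of
non-zero subspaces of $X$ is \emph{transversal} to $G$ if for every $\eta>0$
there is $c>0$ with the following property. For every $\delta>0$ there is
$Z\in\mathcal{Z}$ such that all $x\in G$ with $\|x\|\leqslant1$ and all $z\in Z$
satisfy
\begin{equation}\label{eq:trans}
\|x+z\|\geqslant\|x\|-\delta,\qquad\text{and}\qquad
\|x+z\|\geqslant\|x\|+c\ \text{ if }\|z\|\geqslant\eta.
\end{equation}
\end{dfn}

\begin{lem}\label{lem:damp}
Let $F\subseteq G\subseteq X$ be finite-dimensional subspaces, let
$A\colon F\to X$ be strictly dissipative and let $\mathcal{Z}$ be transversal
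to $G$.
\begin{enumerate}
\item[(i)] There are $Z\in\mathcal{Z}$ with $G\cap Z=\{0\}$ and $M,\eps>0$ such
that
\[
[u+z,Au-Mz]\leqslant-\eps(\|u\|+\|z\|)\qquad(u\in F,\ z\in Z).
\]
\item[(ii)] For $v\in G$ and $r>0$ there is a strictly dissipative extension of
$A$ with a finite-dimensional domain $F'$ such that $\dist(v,F')\leqslant r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\colon G\to X$ be any linear extension of $A$ and let $\beta\geqslant0$. We
claim that there are $Z\in\mathcal{Z}$ with $G\cap Z=\{0\}$ and $M,\eps>0$ such
that
\begin{equation}\label{eq:cone}
[x+z,Cx-Mz]\leqslant-\eps(\|x\|+\|z\|)
\end{equation}
for all $x\in G$ and $z\in Z$ with $\dist(x,F)\leqslant\beta\|z\|$. By
homogeneity it suffices to consider pairs in
\[
\Sigma=\bigl\{(x,z)\in G\times X\;;\;\|x\|+\|z\|=1,\
\dist(x,F)\leqslant\beta\|z\|\bigr\}.
\]
There are $\eta,\eps>0$ such that $[x+z,Cx]\leqslant-2\eps$ for all
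$(x,z)\in\Sigma$ with $\|z\|\leqslant\eta$. Otherwise we find
$(x_i,z_i)\in\Sigma$ with $z_i\to0$ and $\liminf[x_i+z_i,Cx_i]\geqslant0$. A
subsequence of $(x_i)$ converges to a unit vector $u\in F$, and upper
semicontinuity gives the contradiction $[u,Au]\geqslant0$.

Take the number $c$ that belongs to $\eta$, then $M$ with
$Mc\geqslant\|C\|+\eps$, and finally the space $Z$ that belongs to
$\delta=\min\{\eps/M,1/2\}$. The first inequality in \eqref{eq:trans} implies
$G\cap Z=\{0\}$. For $(x,z)\in\Sigma$ with $z\in Z$ we have
\[
[x+z,Cx-Mz]\leqslant[x+z,Cx]+M[x+z,-z]
\leqslant[x+z,Cx]+M(\|x\|-\|x+z\|).
\]
The right-hand side is at most $-2\eps+M\delta$ if $\|z\|\leqslant\eta$, and at
most $\|C\|-Mc$ otherwise. This proves \eqref{eq:cone}, and (i) follows.

For (ii) we may assume $v\notin F$. We use $\beta=\|v\|/r$ and pick $z\in Z$
with $\|z\|=r$. By \eqref{eq:cone}, the operator
$u+\alpha(v+z)\mapsto C(u+\alpha v)-M\alpha z$ on $F'=F\oplus\K(v+z)$ is
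strictly dissipative.
\end{proof}

\subsection{Kadec norms}

In this subsection we keep the given norm of $X$. We need two lemmas.

\begin{lem}\label{lem:kadec}
If $X$ has a Kadec norm, then the family of closed subspaces of finite
codimension is transversal to every finite-dimensional subspace $G$.
\end{lem}

\begin{proof}
The family is closed under finite intersections, and (F6) provides the first
inequality in \eqref{eq:trans}. So it suffices to find, for given $\eta$, one
pair $(Z,c)$ for which the second inequality holds. Suppose there is none. Then
for each pair $(Z,c)$ there are $x\in G$ and $z\in Z$ with $\|x\|\leqslant1$,
$\|z\|\geqslant\eta$ and $\|x+z\|<\|x\|+c$. By convexity we may assume
$\|z\|=\eta$.

Letting $Z$ and $c$ decrease and passing to a subnet, we obtain $x_i\to x$ in
$G$ and $z_i\to0$ weakly, with $\|z_i\|=\eta$ and
$\limsup\|x+z_i\|\leqslant\|x\|$. In particular $x\neq0$. Weak lower
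semicontinuity gives $\|x+z_i\|\to\|x\|$. The Kadec property now implies
$x+z_i\to x$ in norm, which contradicts $\|z_i\|=\eta$.
\end{proof}

\begin{lem}\label{lem:tail}
Assume that $X$ is not uniformly finitely extensible. Let $Z\subseteq X$ be
closed and of finite codimension, and let $K>0$. Then there are a
finite-dimensional subspace $D\subseteq Z$ and a contraction $T\colon D\to Z$
without an extension in $L(X)$ of norm at most $K$.
\end{lem}

\begin{proof}
Suppose not. Let $m$ be the codimension of $Z$ and let $P\in L(X)$ be a
projection onto $Z$. Let $T\colon D\to X$ be a contraction on an arbitrary
finite-dimensional subspace $D$. Then $PT|_{D\cap Z}$ has an extension
$T_1\in L(X)$ with $\|T_1\|\leqslant K\|P\|$. The operator $T-T_1|_D$ maps
$D\cap Z$ into $\ker P$, so its rank is at most $2m$. By Auerbach's lemma and
the Hahn--Banach theorem it has an extension $T_2\in L(X)$ with
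$\|T_2\|\leqslant2m(1+K\|P\|)$. Then $T_1+T_2$ extends $T$, with a bound that
does not depend on $T$. This contradicts the assumption on $X$.
\end{proof}

\begin{thm}\label{thm:kadec}
Let $X$ be a separable Banach space with a Kadec norm. If $X$ is not uniformly
finitely extensible, then there is a closed, densely defined, dissipative and
obstructed operator in $X$.
\end{thm}

\begin{proof}
Let $(v_n)$ be a dense sequence in $X$. Let $(\lambda_n)$ be a sequence that
takes each value in a countable dense subset of $\K$ infinitely often. We start
with the operator on $\{0\}$. At stage $n$ we extend twice, each time to a
strictly dissipative operator with finite-dimensional domain.

First we use Lemmas \ref{lem:kadec} and \ref{lem:damp}(ii) to obtain
$A\colon F\to X$ with $\dist(v_n,F)\leqslant1/n$. Next we take $Z$, $M$ and
$\eps$ from Lemma \ref{lem:damp}(i) with $G=F$. Put $\mu=\lambda_n+M$ and choose
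$0<\theta\leqslant1/2$ with $2\theta|\mu|<\eps$. Lemma \ref{lem:tail} with
$K=(n|\mu|+1)/\theta$ provides a contraction $T\colon D\to Z$. For $u\in F$ and
$z=d+\theta Td$ with $d\in D$ we define
\[
A(u+z):=Au-Mz+\mu\theta Td.
\]
Since $\|d\|\leqslant2\|z\|$, this is a well-defined operator on
$F\oplus(1+\theta T)D$. It is strictly dissipative, because
$[u+z,A(u+z)]\leqslant-\eps(\|u\|+\|z\|)+2\theta|\mu|\,\|z\|$. Moreover,
\begin{equation}\label{eq:forced}
(\lambda_n-A)(d+\theta Td)=\mu d\qquad(d\in D).
\end{equation}

Now let $A$ be the union over all stages. It is densely defined and dissipative.
Suppose that $\Lambda\in L(X)$ is a left inverse of $\lambda-A$. Then
$\Lambda(\lambda'-A)=1+(\lambda'-\lambda)\Lambda$ on $D(A)$, so $\lambda'-A$ has
a bounded left inverse for all $\lambda'$ near $\lambda$. We may therefore assume
that $\lambda=\lambda_n$ for some $n\geqslant\|\Lambda\|$. In the notation of
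stage $n$, equation \eqref{eq:forced} shows that $(\mu\Lambda-1)/\theta$ extends
$T$. Its norm is at most $K$, a contradiction. Thus $A$ is obstructed, and so is
its closure.
\end{proof}

\begin{cor}\label{cor:uc}
In every real separable uniformly convex space that is not near-Hilbert there is
a closed, densely defined, dissipative and obstructed operator.
\end{cor}

\begin{proof}
An infinite-dimensional $\mathcal{L}_\infty$-space contains the spaces
$\ell^\infty_n$ uniformly and is therefore not uniformly convex. Now apply (F4)
and Theorem \ref{thm:kadec}.
\end{proof}

The corollary covers every equivalent uniformly convex norm on a real separable
space that contains a copy of $\ell^p$ for some $p\neq2$. In particular, such a
change of norm does not restore Phillips' theorem on $L^p$ or on a Sobolev space
$W^{m,p}$.

\subsection{Equivalent norms}

Our next goal is to transfer Theorem \ref{thm:hilbert} to $X$. Let $W$ and $A_0$
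be the space and the operator given by that theorem for $\theta=3/2$. We keep
the notation $\|\cdot\|$ for the norm of $W$ and for the original norm of $X$.
If $\nu$ is another norm on $X$, we write $[\cdot,\cdot]_\nu$ for its directional
derivative.

\begin{lem}\label{lem:renorm}
Let $5\leqslant K<K'$ and let $\nu$ be a norm on $X$ with
$\|\cdot\|\leqslant\nu\leqslant K\|\cdot\|$. Let $G\subseteq X$ and
$\{0\}\neq V\subseteq W$ be finite-dimensional subspaces. Then there are a linear
map $j\colon V\to X$ with $\|w\|/2\leqslant\|jw\|\leqslant\|w\|$ and a norm
$\nu'$ on $X$ such that the following holds.
\begin{enumerate}
\item[(i)] We have $\|\cdot\|\leqslant\nu'\leqslant K'\|\cdot\|$, and $\nu'=\nu$
on $G$.
\item[(ii)] The family $\{jV\}$ is transversal to $G$ in $(X,\nu')$.
\item[(iii)] If $w,w'\in V$ and $[w,w']\leqslant0$, then
$[x+jw,jw']_{\nu'}\leqslant0$ for all $x\in G$.
\end{enumerate}
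\end{lem}

\begin{proof}
Choose $\gamma>0$ with $K(1+\gamma)+\gamma(4+2\gamma)\leqslant K'$. By (F6) there
is a subspace $Z$ of finite codimension with $\|x\|\leqslant(1+\gamma)\|x+z\|$
for $x\in G$ and $z\in Z$. By (F1) there is $j\colon V\to Z$ with the required
bounds. For $x\in G$ and $w\in V$ it follows that
\begin{equation}\label{eq:parts}
\|x\|\leqslant(1+\gamma)\|x+jw\|\quad\text{and}\quad
\|w\|\leqslant(4+2\gamma)\|x+jw\|.
\end{equation}
For $x\in G$ and $r\geqslant0$ we put
\[
\Phi(x,r)=\max\Bigl\{\nu(x),\ \max_{b\in V,\,\|b\|\leqslant r}\|x+jb\|\Bigr\}.
\]
The function $\Phi$ is subadditive, and it is non-decreasing and $1$-Lipschitz in
$r$. It satisfies $\Phi(\alpha x,|\alpha|r)=|\alpha|\Phi(x,r)$ and
$\Phi(x,0)=\nu(x)$. Hence
\[
\nu'(x+jw):=\Phi(x,\|w\|)+\gamma\|w\|
\]
is a norm on $G\oplus jV$ that dominates $\|\cdot\|$ and equals $\nu$ on $G$.
From \eqref{eq:parts} and $K\geqslant5$ we get
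\[
\Phi(x,\|w\|)\leqslant\max\{K\|x\|,\|x\|+\|w\|\}\leqslant K(1+\gamma)\|x+jw\|.
\]
Thus $\nu'\leqslant K'\|\cdot\|$ on $G\oplus jV$. The formula
$\nu'(y)=\inf\{\nu'(g)+K'\|y-g\|\;;\;g\in G\oplus jV\}$ extends $\nu'$ to a norm
on $X$ that satisfies (i). Statement (ii) follows from
\[
\nu'(x+jw)\geqslant\nu'(x)+\gamma\|w\|\geqslant\nu'(x)+(\gamma/K')\,\nu'(jw).
\]
For (iii) we note that
\[
\nu'(x+jw+hjw')-\nu'(x+jw)\leqslant(1+\gamma)\max\{\|w+hw'\|-\|w\|,0\},
\]
divide by $h$ and let $h\downarrow0$.
\end{proof}

\begin{thm}\label{thm:renorm}
Every separable infinite-dimensional Banach space $X$ has an equivalent norm for
which some closed, densely defined, dissipative operator has no generating
extension on any Banach space of non-trivial type.
\end{thm}

\begin{proof}
Let $(v_n)$ be a dense sequence in $X$. Choose finite-dimensional subspaces
$\{0\}\neq D_1\subseteq D_2\subseteq\cdots$ whose union $D$ is a core for $A_0$,
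and put $V_n=D_n+A_0D_n$.

We construct pairs $(A,\nu)$, where $\nu$ is a norm on $X$ with
$\|\cdot\|\leqslant\nu\leqslant K\|\cdot\|$ for some $K\in[5,6)$, and where
$A\colon F\to X$ has finite-dimensional domain and is strictly dissipative with
respect to $\nu$. We start with $F=\{0\}$ and $\nu=\|\cdot\|$. Lemma
\ref{lem:renorm} will always be applied with $K'<6$ and $G\supseteq F+AF$. Then
$A$ remains strictly dissipative with respect to $\nu'$, and $\nu'$ replaces
$\nu$. Stage $n$ consists of two steps.

First we apply Lemma \ref{lem:renorm} with $G=F+AF+\K v_n$ and $V=V_1$. By Lemma
\ref{lem:damp}(ii) we can then extend $A$ so that $\dist(v_n,F)\leqslant1/n$.

Next we apply Lemma \ref{lem:renorm} with $G=F+AF$ and $V=V_n$, and we denote the
resulting map by $j_n$. Let $M_n$ be the constant from Lemma \ref{lem:damp}(i).
We extend $A$ to $F\oplus j_nD_n$ by
\begin{equation}\label{eq:copy}
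Aj_nw:=-M_nj_nw+(1+M_n)j_nA_0w\qquad(w\in D_n).
\end{equation}
Lemmas \ref{lem:strong} and \ref{lem:renorm}(iii) give
$[u+j_nw,j_nA_0w]_{\nu'}\leqslant0$ for $u\in F$. By sublinearity and Lemma
\ref{lem:damp}(i), the extension is strictly dissipative.

\smallskip

Let $\nu_n$ be the norm at the end of stage $n$ and let $A$ be the union of all
the operators. Then $\nu_\infty(x)=\limsup_n\nu_n(x)$ is an equivalent norm on
$X$, and $A$ is densely defined. For $x\in D(A)$ and $h>0$ we have
$\nu_n(x-hAx)\geqslant\nu_n(x)$ for all large $n$. Hence $A$ is dissipative with
respect to $\nu_\infty$. We claim that its closure has the desired property.

\smallskip

Suppose that $JA\subseteq BJ$, where $J\colon X\to Z$ is an isomorphic embedding,
$Z$ has non-trivial type and $B$ generates a $C_0$-semigroup $S$. Put
$J_n=Jj_n$ and $B_n=(B+M_n)/(1+M_n)$. The semigroup $S_n$ generated by $B_n$
satisfies $\|S_n(t)\|\leqslant e^t\sup_{s\leqslant t}\|S(s)\|$. By
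\eqref{eq:copy} we have $B_nJ_nw=J_nA_0w$, and therefore
\begin{equation}\label{eq:int}
S_n(t)J_nw-J_nw=\int_0^tS_n(s)J_nA_0w\dd s\qquad(w\in D_n).
\end{equation}
Let $\tilde Z$ be the ultrapower of $Z$ along a free ultrafilter on
$\mathbb{N}$. The $S_n$ induce a locally bounded semigroup $\tilde S$ on
$\tilde Z$. The $J_n$ induce an isomorphic embedding $\tilde J$ of
$\bigcup_nV_n$, and hence of $W$, into $\tilde Z$. Let
$C=\|J\|\sup_n\sup_{t\leqslant1}\|S_n(t)\|$. For $w,w'\in D$ and $t\leqslant1$ we
obtain from \eqref{eq:int}, applied to $w$ and to $w'$, that
\begin{align*}
\|\tilde S(t)\tilde Jw-\tilde Jw\|&\leqslant Ct\|A_0w\|,\\
\|\tilde S(t)\tilde Jw-\tilde Jw-t\tilde JA_0w\|
&\leqslant2Ct\|A_0w-w'\|+Ct^2\|A_0w'\|.
\end{align*}
The vectors $z\in\tilde Z$ with $\tilde S(t)z\to z$ as $t\downarrow0$ form a
closed invariant subspace $Z_0$, on which $\tilde S$ is a $C_0$-semigroup. Let
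$\tilde B$ be its generator. Since $D$ is dense in $W$, the first estimate shows
$\tilde JW\subseteq Z_0$, and the second one shows
$\tilde B\tilde Jw=\tilde JA_0w$ for $w\in D$. As $D$ is a core, we get
$\tilde JA_0\subseteq\tilde B\tilde J$. But $Z_0$ has non-trivial type, which
contradicts Theorem \ref{thm:hilbert}.
\end{proof}

\begin{cor}\label{cor:all}
Let $X$ be a real separable Banach space that is not an
$\mathcal{L}_\infty$-space. Then $X$ has an equivalent norm for which some
closed, densely defined, dissipative operator has no extension that generates a
$C_0$-semigroup on $X$.
\end{cor}

\begin{proof}
The space $X$ is infinite-dimensional. If it has non-trivial type, we use Theorem
\ref{thm:renorm}. Otherwise it is not near-Hilbert, and by (F4) it is not
uniformly finitely extensible. This does not depend on the choice of an
equivalent norm, so (F5) and Theorem \ref{thm:kadec} apply.
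\end{proof}

\begin{rem}
We do not know whether the conclusion of Corollary \ref{cor:all} holds for $c_0$.
Nor do we know whether every densely defined dissipative operator in a reflexive
space has a generating extension on some reflexive space.
\end{rem}

\section{The Lebesgue spaces}\label{sec:Lp}

For the classical spaces with their usual norms we can now give a complete
answer. Part (ii) below is in the spirit of the results of Coulhon \cite{Co} and
Lotz \cite{Lo}, by which generators on $L^\infty$ are bounded.

\begin{thm}\label{thm:Lp}
Let $1\leqslant p\leqslant\infty$ and let $X=\ell^p$ or $X=L^p(0,1)$.
\begin{enumerate}
\item[(i)] If $p\notin\{2,\infty\}$, then there is a closed, densely defined,
dissipative operator in $X$ all of whose extensions have empty resolvent set.
\item[(ii)] If $p=\infty$, then every densely defined dissipative operator in $X$
is bounded.
\end{enumerate}
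Consequently, every densely defined dissipative operator in $X$ extends to the
generator of a $C_0$-semigroup on $X$ if and only if $p\in\{2,\infty\}$. In these
two cases the semigroup can be chosen to be contractive.
\end{thm}

\begin{proof}
(i) By (F3) there are an uncomplemented subspace $D\subseteq\ell^p$ and a
contractive isomorphism $T_0\colon D\to\ell^p$. It has no extension
$T_1\in L(\ell^p)$, since $T_0^{-1}T_1$ would be a projection onto $D$.

If $\ell^p$ were uniformly finitely extensible, then the restrictions of $T_0$ to
the finite-dimensional subspaces of $D$ would have uniformly bounded extensions.
A pointwise weak$^*$ cluster point of this net would extend $T_0$. So Theorem
\ref{thm:kadec} applies to $\ell^p$.

For $L^p(0,1)$ we let $Y$ be the $\ell^p$-sum of two copies of $\ell^p$. Then
$L^p(0,1;Y)$ is isometrically isomorphic to $L^p(0,1)$. Define the contraction
$T(u,z)=(0,T_0u)$ on $D\times\ell^p$. For $u\in D$ and $\lambda\in\K$ we have
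\[
(1-e^{-\lambda}T)(u,e^{-\lambda}T_0u)=(u,0).
\]
If $\Lambda\in L(Y)$ were a left inverse of $1-e^{-\lambda}T$, then the second
component of $u\mapsto e^\lambda\Lambda(u,0)$ would extend $T_0$. By Proposition
\ref{prop:transport}, the closure of $A_T$ is thus densely defined, dissipative
and obstructed.

\smallskip

(ii) We identify $X$ with $C(K)$ for a compact extremally disconnected space $K$.
By Grothendieck \cite{Gr}, weak$^*$ null sequences in $C(K)^*$ are weakly null.
Suppose that $A$ is densely defined, dissipative and unbounded. Choose
$x_n\in D(A)$ and $k_n\in K$ with $\|x_n\|\leqslant1$ and
$|(Ax_n)(k_n)|=\|Ax_n\|=n$. By dissipativity and the Hahn--Banach theorem there
are measures $\mu_n$ with $\|\mu_n\|\leqslant1$ and
\[
\mu_n(x-Ax/n)=x(k_n)\qquad(x\in D(A)).
\]
Put $\sigma_n=\mu_n-\delta_{k_n}$. For $x\in D(A)$ we have
$\sigma_n(x)=\mu_n(Ax)/n\to0$. Thus $(\sigma_n)$ is weak$^*$ null, and hence
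weakly null. Taking the atomic part is a bounded map from $C(K)^*$ to
$\ell^1(K)$, so Schur's theorem gives $\sigma_n(\{k_n\})\to0$. Since
$\|\mu_n\|\leqslant1$, it follows that
$\|\sigma_n\|\leqslant2|1-\mu_n(\{k_n\})|\to0$. On the other hand,
$y_n=x_n-Ax_n/n$ satisfies $\|y_n\|\leqslant2$ and $|\sigma_n(y_n)|=1$. This is a
contradiction.

\smallskip

The closure of a bounded, densely defined, dissipative operator generates a
contraction semigroup by \cite{LP}. The case $p=2$ is the theorem of Phillips
\cite{Ph}.
\end{proof}

\section{Examples}\label{sec:ex}

If one asks only for contraction semigroups, then a finite network can already
serve as a counterexample.

\begin{ex}\textbf{(Four edges in $L^4$)}
Let $\K=\mathbb{R}$ and let $Y$ be $\mathbb{R}^4$ with the $\ell^4$-norm. For
$m\in\{3,4\}$ and $a\in\mathbb{R}^2$ put
\[
u_m(a)=m^{-1/4}\bigl(a_1\cos(j\pi/m)+a_2\sin(j\pi/m)\bigr)_{j=1,\dots,m}.
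\]
From $\cos^4t=\frac38+\frac12\cos2t+\frac18\cos4t$ we get
$\|u_m(a)\|_4^4=\frac38(a_1^2+a_2^2)^2$. Hence $Tu_4(a):=(u_3(a),0)$ defines an
isometry, and $A_T$ is conservative in $L^4(0,1;Y)$.

Suppose that an extension of $A_T$ generates a contraction semigroup $S$. By
Proposition \ref{prop:transport}(ii), $T_1y=\int_0^1(S(1)\one y)(s)\dd s$ is a
contraction on $Y$ that extends $T$. The non-negative function
$y\mapsto\|y\|^4-\|T_1y\|^4$ vanishes on $D(T)$, and so does its gradient. With
cubes taken coordinatewise, this says
\[
u^3=T_1^{\top}(Tu)^3\qquad(u\in D(T)).
\]
The right-hand sides lie in a space of dimension at most three. The left-hand
sides span $\mathbb{R}^4$, because the cubes of four pairwise non-proportional
linear forms on $\mathbb{R}^2$ are linearly independent. So there is no such
extension.
\end{ex}

Our last example shows that the norms in Theorems \ref{thm:hilbert} and
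\ref{thm:renorm} cannot be replaced by arbitrary non-Hilbert norms.

\begin{ex}\textbf{(The maximum of two Hilbert norms)}
Let $H_1,H_2\neq\{0\}$ be Hilbert spaces and let $X=H_1\times H_2$ carry the norm
$\max\{\|x_1\|,\|x_2\|\}$. We show that every densely defined dissipative
operator $A$ in $X$ extends to the generator of a contraction semigroup.

Let $\{j,k\}=\{1,2\}$ and consider the real quadratic forms
$q(x)=\Re\langle(Ax)_j,x_j\rangle$ and $r(x)=\|x_j\|^2-\|x_k\|^2$ on $D(A)$.
Dissipativity gives $q(x)\leqslant0$ whenever $r(x)>0$. By Dines \cite{Di} the
joint range of two real quadratic forms is convex, so we can separate that of
$(q,r)$ from the open positive quadrant. Since $r$ takes positive values, we
obtain $\mu_j\geqslant0$ with $q+\mu_jr\leqslant0$. With $y=x-Ax$ this reads
\begin{equation}\label{eq:S}
\Re\langle x_j-y_j,x_j\rangle+\mu_j(\|x_j\|^2-\|x_k\|^2)\leqslant0.
\end{equation}
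For arbitrary $x,y\in X$, inequality \eqref{eq:S} is equivalent to
\[
\|2(1+\mu_j)x_j-y_j\|^2\leqslant\|y_j\|^2+\|\gamma_jx_k\|^2,
\qquad\gamma_j:=2\sqrt{\mu_j(1+\mu_j)}.
\]
Contractions between Hilbert spaces extend from subspaces. Hence there are
contractions $C_j$ from the orthogonal sum $H_j\oplus H_k$ to $H_j$ such that
\[
2(1+\mu_j)x_j-y_j=C_j(y_j,\gamma_jx_k)\qquad(j=1,2)
\]
whenever $x\in D(A)$ and $y=x-Ax$. Since $\gamma_j<2(1+\mu_j)$, this system has a
unique solution $x=Ry$ for every $y\in X$. We have $R\in L(X)$ and $R(1-A)=1$ on
$D(A)$. Using \eqref{eq:S} for an index $j$ with $\|x_j\|=\|x\|$, we find
\begin{equation}\label{eq:firm}
\|Ry+h(y-Ry)\|\geqslant\|Ry\|\qquad(y\in X,\ h>0).
\end{equation}
If $Rz=0$, then \eqref{eq:firm} with $y=x-Ax+z/h$ and $h\downarrow0$ gives
$\|x+z\|\geqslant\|x\|$ for all $x\in D(A)$. By density $z=0$. Thus
$B=1-R^{-1}$ is a dissipative extension of $A$ for which $1-B$ is onto. By
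\cite{LP} it generates a contraction semigroup.
\end{ex}

\end{document}
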